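\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\mustata}{Musta{\c{t}}{\u{a}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DDB}{\underline{\Omega}}
\newcommand{\uN}{\underline{N}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title[Higher singularities via syzygies]{Higher singularities for hypersurfaces via syzygies}
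\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\mustata{} and Witaszek proved that if a complex hypersurface $D$ with small singular locus satisfies $\DDB^m_D\cong\Omega^m_D$, then the same holds in every lower degree. We give a short proof, under weaker hypotheses, based on a syzygy sequence for the forms vanishing on $D$. We also treat the version in positive characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The K\"ahler differentials of a complex variety $D$ are related to its Deligne--Du Bois complexes by canonical maps $\can\colon\Omega^i_D\to\DDB^i_D$. We write $\DDB^i_D\cong\Omega^i_D$ when this map is an isomorphism. A hypersurface is called \emph{$m$-Du Bois} if this happens for all $0\le i\le m$. The notion comes from \cite{MOPW,JKSY}. By \cite[Proposition 5.6]{SVV}, it agrees for hypersurfaces with the general definition, which involves reflexive differentials and a codimension bound.

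\mustata{} and Witaszek discovered that it suffices to test the single degree $i=m$. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{MW}}]\label{thm:main}
Let $D$ be a reduced hypersurface in a smooth complex variety $X$, and let $0<m\le\codim_D\Sing(D)$. If $\DDB^m_D\cong\Omega^m_D$, then
\[
\DDB^i_D\cong\Omega^i_D\quad\text{for all } 0\le i\le m.
\]
\end{theorem}

\noindent In \cite{MW}, it is assumed that $D$ is normal and $m\le\codim_D\Sing(D)-2$. Theorem~\ref{thm:strong} recovers their stronger local cohomology statement \cite[Theorem 3.11]{MW} in the same generality. Remark~\ref{rem:codim} shows that $m\le\dim D$ is already enough in Theorem~\ref{thm:main}.

The proof in \cite{MW}, which is the only one we know of, has two parts. The first is a descending induction on the degree. It rests on a factorisation in the derived category, constructed in \cite[3.3--3.10]{MW} by means of Saito's decomposition theorem. The second is a criterion for higher Du Bois singularities, quoted from \cite[Proposition 3.4]{KW25}.

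We keep their plan of a descending induction, but replace $\Omega^i_D$ by the kernel $N^i$ of $\Omega^i_X\to\Omega^i_D$. If $D=V(g)$, then $N^{i-1}$ is a first syzygy of $N^i$:
\[
0\to N^{i-1}\xrightarrow{\ (1,\,-\frac{dg}{g}\wedge)\ }\Omega^{i-1}_X\oplus\Omega^i_X\xrightarrow{\ (dg\wedge,\ g)\ }N^i\to0.
\]
The Du Bois counterpart of $N^i$ is the derived direct image of a single vector bundle on a log resolution, and the same two formulas make sense for these bundles. The inductive step then follows from the fact that the composition of the two maps is zero (Proposition~\ref{prop:descent}). It needs no decomposition theorem, no derived restriction to $D$, and no reflexivity.

We also prove the required criterion instead of quoting it (Proposition~\ref{prop:criterion}). Thus the only Hodge-theoretic inputs are Steenbrink's description of $\DDB^i_D$ and two local vanishing theorems of Akizuki--Nakano type. Hodge modules and the injectivity theorems of \cite{MP22,Kov} are not used.

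In characteristic $p>0$, the role of $\can$ is played by the inverse Cartier operator $C^{-1}$ (see Section~\ref{ss:Cartier}), as in the theory of higher $F$-injectivity of \cite{KW24}.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{MW}}]\label{thm:charp}
Let $D$ be a reduced hypersurface of pure dimension $d$ in a smooth variety over a perfect field of characteristic $p>0$. Let $0<m\le\codim_D\Sing(D)$, and let $x\in D$ be a closed point. If
\[
C^{-1}\colon H^i_x(\Omega^j_D)\to H^i_x(F_*\Omega^j_D/B\Omega^j_D)
\]
is injective for $(i,j)=(d-m,m)$, then it is injective for all $j\le m$ and $i\le d-j$.
\end{theorem}

\noindent Here the argument of \cite{MW} is already short. We include it, with one shortcut, in Section~\ref{s:charp}.

\section{Preliminaries}\label{s:prelim}

We use the following conventions and standard facts.
\begin{enumerate}
\item Complexes on a hypersurface $D\subseteq X$ are regarded as objects of $D^b_{\rm coh}(X)$. If $D$ is smooth, then $\codim_D\Sing(D)=\infty$.
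\item The complex $\DDB^i_D$ has no cohomology in negative degrees, and $\can$ is an isomorphism away from $\Sing(D)$; see \cite[Section 7.3]{PS}.
\item\label{it:H0} If $\cF$ is a sheaf and $A$ has no cohomology in negative degrees, then $\Hom(\cF,A)=\Hom(\cF,\cH^0(A))$. So maps $\cF\to A$ can be defined and compared on $\cH^0$.
\end{enumerate}

All our statements are local, so we may work in the following situation.

\begin{setting}\label{set:affine}
Let $X=\Spec R$ be a smooth irreducible variety of dimension $n=d+1$ over a perfect field, and let $D=V(g)$ be a reduced hypersurface. Put $e:=\codim_D\Sing(D)$, $\theta:=dg/g$, and
\[
N^i:=\ker(\Omega^i_X\to\Omega^i_D)=dg\wedge\Omega^{i-1}_X+g\,\Omega^i_X.
\]
\end{setting}

\begin{lemma}\label{lem:syzygy}
For $1\le i\le e$, there are exact sequences
\begin{gather}
0\to\Omega^{i-1}_D\xrightarrow{dg\wedge}\Omega^i_X|_D\to\Omega^i_D\to0,\label{eq:koszul}\\
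0\to N^{i-1}\xrightarrow{\ a\ }\Omega^{i-1}_X\oplus\Omega^i_X\xrightarrow{\ b\ }N^i\to0,\label{eq:syzygy}
\end{gather}
where $a(\eta)=(\eta,-\theta\wedge\eta)$ and $b(\alpha,\beta)=dg\wedge\alpha+g\beta$. In particular, $N^i$ has projective dimension at most $i$ for $0\le i\le e$.
\end{lemma}

\begin{proof}
The section $dg$ of $\Omega^1_X|_D$ vanishes exactly on $\Sing(D)$, and $D$ is Cohen--Macaulay. Hence the Koszul complex $(\Omega^\bullet_X|_D,dg\wedge)$ is exact in degrees $<e$ \cite[Theorem 16.8]{Mat}. Exactness in degree $i-1$ gives the well-known sequence \eqref{eq:koszul}.

The map $a$ is well defined because $\theta\wedge N^{i-1}=dg\wedge\Omega^{i-1}_X$. Clearly $a$ is injective, $b$ is surjective, and $ba=0$. If $b(\alpha,\beta)=0$, then $\beta=-\theta\wedge\alpha$, and $\alpha\in N^{i-1}$ by \eqref{eq:koszul}. This proves \eqref{eq:syzygy}. The last assertion follows by induction, as $N^0=g\cO_X$ is free.
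\end{proof}

\subsection{Logarithmic forms}\label{ss:log}
Suppose that the ground field is $\bC$. Fix a projective morphism $\pi\colon Y\to X$ from a smooth irreducible variety, which is an isomorphism over $X\smallsetminus D$, such that $E:=(\pi^*D)_{\rm red}$ has simple normal crossings. Put
\[
M^i:=\Omega^i_Y(\log E)(-E)\qquad\text{and}\qquad\uN^i:=R\pi_*M^i.
\]
Let $\iota\colon M^i\to\Omega^i_Y$ be the inclusion and $\pi^*\colon\Omega^i_X\to R\pi_*\Omega^i_Y$ the pullback.

\begin{theorem}[{\cite[Proposition 3.3]{Ste85}; see also \cite[Section 2.2]{MOPW}}]\label{thm:triangle}
There is an exact triangle
\[
\uN^i\xrightarrow{\ \tau\ }\Omega^i_X\longrightarrow\DDB^i_D\xrightarrow{+1}
\]
in which the second map is restriction followed by $\can$, and $\pi^*\circ\tau=R\pi_*\iota$.
\end{theorem}

\noindent The last identity is part of the construction. Indeed, by \cite[Proposition 4.11]{DB}, pullback identifies the cocone of $\Omega^i_X\to\DDB^i_D$ with that of $R\pi_*\Omega^i_Y\to R\pi_*\DDB^i_E$, and $\DDB^i_E=\Omega^i_Y/M^i$ by \cite[Example 7.25]{PS}.

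\begin{theorem}\label{thm:vanishing}
If $j+q>n$, then
\begin{enumerate}
\item[(a)] $R^q\pi_*\Omega^j_Y(\log E)(-E)=0$ \textup{(\cite[Theorem 2]{Ste85})}, and
\item[(b)] $R^q\pi_*\Omega^j_Y(\log E)=0$ \textup{(\cite[Corollary 3]{Sai}, \cite[Theorem 32.1]{MP19})}.
\end{enumerate}
\end{theorem}

\noindent Neither statement assumes anything about the singularities of $D$. The proof of (b) in \cite{MP19} is by an Akizuki--Nakano type argument.

\subsection{The Cartier operator}\label{ss:Cartier}
For a variety $Z$ over a perfect field of characteristic $p>0$, let $B\Omega^j_Z\subseteq F_*\Omega^j_Z$ be the subsheaf of exact forms, and put $G\Omega^j_Z:=F_*\Omega^j_Z/B\Omega^j_Z$. The $\cO_Z$-linear map $C^{-1}\colon\Omega^j_Z\to G\Omega^j_Z$ is given by
\[
r\,ds_1\wedge\dots\wedge ds_j\mapsto r^p(s_1\cdots s_j)^{p-1}ds_1\wedge\dots\wedge ds_j.
\]
On a smooth variety $X$, Cartier's theorem \cite[Theorem 1.3.4]{BK} gives exact sequences
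\[
0\to\Omega^j_X\xrightarrow{C^{-1}}G\Omega^j_X\xrightarrow{\ d\ }B\Omega^{j+1}_X\to0.
\]
By descending induction on $j$, all the terms are locally free. Hence these sequences split when $X$ is affine.

\section{Proof of the theorem in characteristic $0$}

\begin{setting}\label{set:char0}
We work over $\bC$, with the notation of Setting~\ref{set:affine} and Section~\ref{ss:log}, and identify rational forms on $X$ and on $Y$. Then $g$ is a section of $\cO_Y(-E)$ and $\theta$ is a section of $\Omega^1_Y(\log E)$. As $dg=g\theta$, we get
\begin{equation}\label{eq:inclusions}
\theta\wedge M^{i-1}\subseteq M^i\qquad\text{and}\qquad dg\wedge\Omega^{i-1}_Y+g\,\Omega^i_Y\subseteq M^i.
\end{equation}
(The first inclusion underlies the computation in \cite[Lemma 3.7]{MW}.) By the second inclusion, pullback of forms defines a map
\[
\rho^i\colon N^i\to\uN^i.
\]
On $\cH^0$, each of $\rho^i$, $\tau$ and $\pi^*$ is an inclusion of sheaves of rational forms.

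For $A\in D^b_{\rm coh}(X)$, we abbreviate $\Ext^j(A):=\Ext^j_{\cO_X}(A,\omega_X)$. If $x\in X$ is a point of codimension $c$, then by local duality $H^q_x(A_x)$ is the Matlis dual of $\Ext^{c-q}(A)_x$.
\end{setting}

\begin{lemma}\label{lem:dictionary}
The map $\rho^i$ is an isomorphism if and only if $\can\colon\Omega^i_D\to\DDB^i_D$ is one. For $j\ge1$, the map $\Ext^j(\rho^i)$ is identified with $\Ext^{j+1}(\can)$.
\end{lemma}

\begin{proof}
Since $\tau\rho^i$ is the inclusion, $(\rho^i,\mathrm{id})$ extends to a morphism from the triangle $N^i\to\Omega^i_X\to\Omega^i_D\xrightarrow{+1}$ to the triangle of Theorem~\ref{thm:triangle}. Its third component is $\can$, as one sees on $\cH^0$. Both claims follow, because $\Ext^j(\Omega^i_X)=0$ for $j\ge1$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:descent}
Let $1\le i\le e$ and $j\ge1$. If $\Ext^j(\rho^i)$ is surjective, then so is $\Ext^{j-1}(\rho^{i-1})$.
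\end{proposition}

\begin{proof}
By \eqref{eq:inclusions}, the formulas for $a$ and $b$ define maps of sheaves on $Y$
\[
M^{i-1}\xrightarrow{\ a_Y\ }M^{i-1}\oplus M^i\xrightarrow{\ \iota\ }\Omega^{i-1}_Y\oplus\Omega^i_Y\xrightarrow{\ b_Y\ }M^i
\]
with zero composition. Put $P:=\Omega^{i-1}_X\oplus\Omega^i_X$ and
\[
\underline a:=(\tau\oplus\tau)\circ R\pi_*a_Y\colon\uN^{i-1}\to P.
\]
Comparing on $\cH^0$, we see that $\underline a\circ\rho^{i-1}=a$ and $\rho^i\circ b=R\pi_*b_Y\circ\pi^*$. Since $\pi^*\circ\tau=R\pi_*\iota$, the second identity gives
\begin{equation}\label{eq:zero}
\rho^i\circ b\circ\underline a=R\pi_*(b_Y\circ\iota\circ a_Y)=0.
\end{equation}

Let $Q$ be a cone of $\underline a$. By \eqref{eq:syzygy} and the first identity, there is a morphism of exact triangles
\[
\begin{tikzcd}
N^{i-1}\ar{r}{a}\ar{d}[swap]{\rho^{i-1}} & P\ar{r}{b}\ar{d}{=} & N^i\ar{r}{+1}\ar{d}{u} & {}\\
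\uN^{i-1}\ar{r}{\underline a} & P\ar{r}{\underline b} & Q\ar{r}{+1} & {}.
\end{tikzcd}
\]
By \eqref{eq:zero}, there is a map $v\colon Q\to\uN^i$ with $v\underline b=\rho^ib$. Then $vub=\rho^ib$. As $b$ is surjective, comparing on $\cH^0$ gives $vu=\rho^i$. Hence $\Ext^j(u)$ is surjective. The proposition now follows from the diagram with exact rows
\[
\begin{tikzcd}
\Ext^{j-1}(P)\ar{r}\ar{d}{=} & \Ext^{j-1}(\uN^{i-1})\ar{r}\ar{d} & \Ext^j(Q)\ar{r}\ar[two heads]{d} & 0\\
\Ext^{j-1}(P)\ar{r} & \Ext^{j-1}(N^{i-1})\ar{r} & \Ext^j(N^i)\ar{r} & 0,
\end{tikzcd}
\]
where we used that $\Ext^j(P)=0$.
\end{proof}

\begin{remark}
If one is willing to quote a criterion, as in \cite{MW}, then Theorem~\ref{thm:main} follows at this point. Indeed, if $\rho^m$ is an isomorphism, then Proposition~\ref{prop:descent} shows that $\Ext^j(\rho^i)$ is surjective for all $j$ and all $i\le m$, and hence so is $\Ext^{j+1}(\can)$. By \cite[Theorem A]{MP22}, the latter maps are injective once $D$ is $(i-1)$-Du Bois, and one concludes by induction on $i$. We shall not use this.
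\end{remark}

To finish the proof directly, we sharpen Steenbrink's vanishing in the first degree where $\uN^i$ may fail to be a sheaf. At closed points, the next lemma is essentially \cite[Proposition C]{PSV}, which is proved there with the de Rham differential. We use wedge products instead, as in the construction of relative logarithmic forms in \cite{Ste76}.

\begin{lemma}\label{lem:sharp}
Suppose that $R^q\pi_*M^j=0$ for all $q>0$ and $j<i$. If $x\in D$ is a point of codimension $c$ in $X$, then $(R^q\pi_*M^i)_x=0$ whenever $q>0$ and $i+q\ge c$.
\end{lemma}

\begin{proof}
Let $W:=Y\times_X\Spec\cO_{X,x}$, and let $t_1,\dots,t_{n-c}\in\cO_{X,x}$ lift a transcendence basis of $k(x)$ over $\bC$. We claim that the sections
\[
\theta,\ dt_1,\ \dots,\ dt_{n-c}
\]
of $\cF_0:=\Omega^1_Y(\log E)|_W$ are linearly independent in every fibre. As $\pi$ is proper, it suffices to check this at a point $y$ over $x$. Let $S$ be the intersection of the $r\ge1$ components of $E$ through $y$. Residues give an exact sequence
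\[
0\to\Omega^1_S\otimes k(y)\to\cF_0\otimes k(y)\to k(y)^{\oplus r}\to0.
\]
The $dt_l$ lie in the first term, and they are independent because their images in $\Omega^1_{k(y)/\bC}$ are. The residues of $\theta$ are multiplicities of $\pi^*D$, so they are nonzero. This proves the claim.

For $0\le s\le n-c+1$, let $\cF_s$ be the vector bundle obtained by dividing $\cF_0$ by the first $s$ of these sections, and put $H_s^{j,q}:=H^q\big(W,(\bigwedge^j\cF_s)(-E)\big)$. Thus $H^{j,q}_0=(R^q\pi_*M^j)_x$. The sequences $0\to\bigwedge^{j-1}\cF_{s+1}\to\bigwedge^j\cF_s\to\bigwedge^j\cF_{s+1}\to0$ give exact sequences
\begin{equation}\label{eq:les}
H_{s+1}^{j,q-1}\to H_{s+1}^{j-1,q}\to H_s^{j,q}\to H_{s+1}^{j,q}\to H_{s+1}^{j-1,q+1}.
\end{equation}
We show by induction on $s$ that
\begin{enumerate}
\item[(i)] $H_s^{j,q}=0$ if $j+q>n-s$, and
\item[(ii)] $H_s^{j,q}=0$ if $j<i$ and $q>0$.
\end{enumerate}
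For $s=0$, these are Theorem~\ref{thm:vanishing}(a) and the hypothesis. Statement (i) passes from $s$ to $s+1$ by the first three terms of \eqref{eq:les} and induction on $q$. Statement (ii) does so by the last three terms and induction on $j$.

By (ii) and \eqref{eq:les}, the maps $H_s^{i,q}\to H_{s+1}^{i,q}$ are injective for $q>0$. So $H_0^{i,q}$ embeds in $H_{n-c+1}^{i,q}$, which is zero for $i+q\ge c$ by (i).
\end{proof}

The next statement is a hypersurface version of the criterion of Kawakami and Witaszek \cite[Proposition 3.4]{KW25}. Similar uses of depth to bound the cohomology of Du Bois complexes appear in \cite{MOPW,PSV}.

\begin{proposition}\label{prop:criterion}
Let $0\le i\le e$. If $\rho^j$ is an isomorphism for all $j<i$ and $\Ext^i(\rho^i)$ is surjective, then $\rho^i$ is an isomorphism.
\end{proposition}

\begin{proof}
For $j>i$ we have $\Ext^j(N^i)=0$ by Lemma~\ref{lem:syzygy}, and
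\[
\Ext^j(\uN^i)\cong H^j\big(Y,\Omega^{n-i}_Y(\log E)\big)=0
\]
by Grothendieck duality and Theorem~\ref{thm:vanishing}(b). As $\Ext^i(\rho^i)$ is surjective, a cone $T$ of $\rho^i$ therefore satisfies $\Ext^j(T)=0$ for all $j>i$.

Suppose that $T\ne0$. Let $x$ be the generic point of a component of its support, and let $c$ be the codimension of $x$ in $X$. By Lemma~\ref{lem:dictionary} we have $x\in\Sing(D)$, so $c>e\ge i$. Since $T_x$ has cohomology of finite length, $\cH^q(T)_x=H^q_x(T_x)$ is the Matlis dual of $\Ext^{c-q}(T)_x$. Hence it vanishes for $q<c-i$. For $q\ge c-i>0$, we have $\cH^q(T)_x=(R^q\pi_*M^i)_x$, which vanishes by Lemma~\ref{lem:sharp}. Thus $T_x=0$, a contradiction.
\end{proof}

Together, the two propositions give the strong form of the theorem.

\begin{theorem}[{cf.\ \cite[Theorem 3.11]{MW}}]\label{thm:strong}
Let $D$ be a reduced hypersurface of pure dimension $d$ in a smooth complex variety, and let $0<m\le\codim_D\Sing(D)$. Suppose that
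\[
\can\colon H^{d-m}_x(\Omega^m_D)\to H^{d-m}_x(\DDB^m_D)
\]
is injective for all closed points $x\in D$. Then $D$ is $m$-Du Bois.
\end{theorem}

\begin{proof}
We may work in Setting~\ref{set:char0}. By local duality, the hypothesis says that $\Ext^{m+1}(\DDB^m_D)\to\Ext^{m+1}(\Omega^m_D)$ is surjective. By Lemma~\ref{lem:dictionary}, so is $\Ext^m(\rho^m)$. Proposition~\ref{prop:descent} shows that $\Ext^i(\rho^i)$ is surjective for $i=m,m-1,\dots,0$. Proposition~\ref{prop:criterion} then shows that $\rho^i$ is an isomorphism for $i=0,1,\dots,m$, and we conclude by Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isomorphism is injective on local cohomology, so Theorem~\ref{thm:strong} applies on each connected component of $X$.
\end{proof}

\begin{remark}\label{rem:codim}
The bound $m\le e$ in Theorem~\ref{thm:main} is automatic if $m\le d$. Indeed, if $\DDB^m_D\cong\Omega^m_D$, then $\Omega^m_D$ is torsion-free by \cite[Proposition 4.2]{HJ}. The $m$-th cohomology of $(\Omega^\bullet_X|_D,dg\wedge)$ is a subsheaf of $\Omega^m_D$ supported on $\Sing(D)$, so it is zero. By the rigidity and depth sensitivity of Koszul complexes \cite[Theorems 17.6 and 17.4]{Eis}, this forces $m<e$. For normal $D$, compare \cite[Theorem 1.11]{Graf}.
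\end{remark}

\section{Proof of the theorem in characteristic $p>0$}\label{s:charp}

The map $\sigma$ and the diagram below are taken from \cite[Section 4]{MW}. Our only change is that the splitting of $C^{-1}$ on $X$ replaces their computation of socles.

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
We may work in Setting~\ref{set:affine}. For $j\le m$, Lemma~\ref{lem:syzygy} shows that $\Omega^j_D$ has projective dimension at most $j+1$ over $R$, so $H^i_x(\Omega^j_D)=0$ for $i<d-j$. It remains to pass from $(d-j,j)$ to $(d-j+1,j-1)$ for $1\le j\le m$.

Let $K$ be the kernel of the surjection $G\Omega^j_X|_D\to G\Omega^j_D$. Wedging with the closed form $g^{p-1}dg$ preserves exact forms, takes values in $N^j$, and sends $F_*N^{j-1}$ into $F_*(g^p\Omega^j_X)=g\,F_*\Omega^j_X$. Hence it induces a map $\sigma\colon G\Omega^{j-1}_D\to K$. By \eqref{eq:koszul} and the formula for $C^{-1}$, we get a commutative diagram with exact rows
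\[
\begin{tikzcd}
0\ar{r} & \Omega^{j-1}_D\ar{r}{dg\wedge}\ar{d}{\sigma\circ C^{-1}} & \Omega^j_X|_D\ar{r}\ar{d}{C^{-1}} & \Omega^j_D\ar{r}\ar{d}{C^{-1}} & 0\\
0\ar{r} & K\ar{r} & G\Omega^j_X|_D\ar{r} & G\Omega^j_D\ar{r} & 0.
\end{tikzcd}
\]
By Section~\ref{ss:Cartier}, the middle vertical map is split injective and its target is locally free on the Cohen--Macaulay scheme $D$. In particular, $H^{d-j}_x(G\Omega^j_X|_D)=0$. If the right vertical map is injective on $H^{d-j}_x$, then the four lemma shows that $\sigma\circ C^{-1}$ is injective on $H^{d-j+1}_x$. Hence so is $C^{-1}\colon\Omega^{j-1}_D\to G\Omega^{j-1}_D$.
\end{proof}

\begin{thebibliography}{MOPW23}

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[DB81]{DB} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

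\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gra15]{Graf} P.~Graf, \emph{The generalized Lipman--Zariski problem}, Math. Ann. \textbf{362} (2015); arXiv:1405.1244.

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[JKSY22]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito, and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022), 543--567.

\bibitem[KW24]{KW24} T.~Kawakami and J.~Witaszek, \emph{Higher F-injective singularities}, arXiv:2412.08887.

\bibitem[KW25]{KW25} T.~Kawakami and J.~Witaszek, \emph{Inversion of adjunction for higher rational singularities}, arXiv:2510.11378.

\bibitem[Kov25]{Kov} S.~Kov\'acs, \emph{Complexes of differential forms and singularities: The injectivity theorem}, arXiv:2505.09912.

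\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[MOPW23]{MOPW} M.~\mustata, S.~Olano, M.~Popa, and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023); arXiv:2105.01245.

\bibitem[MP19]{MP19} M.~\mustata{} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[MP22]{MP22} M.~\mustata{} and M.~Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, arXiv:2207.08743.

\bibitem[MW26]{MW} M.~\mustata{} and J.~Witaszek, \emph{Higher singularities for hypersurfaces}, arXiv:2605.19783.

\bibitem[PS08]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[PSV24]{PSV} M.~Popa, W.~Shen, and A.~D.~Vo, \emph{Injectivity and vanishing for the Du Bois complexes of isolated singularities}, arXiv:2409.18019.

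\bibitem[Sai07]{Sai} M.~Saito, \emph{Direct image of logarithmic complexes and infinitesimal invariants of cycles}, in Algebraic cycles and motives, Vol.~2, London Math. Soc. Lecture Note Ser. 344, 2007.

\bibitem[SVV23]{SVV} W.~Shen, S.~Venkatesh, and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem[Ste76]{Ste76} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Ste85]{Ste85} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\end{thebibliography}

\end{document}
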